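\documentclass{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title[Luzin's (N) and $\Delta^1_1$-randomness]{Luzin's Property (N) Is Equivalent to Reflection of $\Delta^1_1$-Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pauly, Westrick, and Yu proved that a computable real function has Luzin's property (N) if and only if it reflects $\Delta^1_1$-randomness relative to Kleene's $\sO$, and they asked whether the oracle can be removed. We show that it can. In fact one null set, the set of reals that are not weakly $4$-random, witnesses the failure of (N) for every computable function that fails it.

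Both directions are sharp. Reflection of $3$-randomness does not imply (N), and among notions at least as strong as Martin-L\"of randomness, $\Delta^1_1$-randomness is the weakest whose reflection follows from (N). We also determine which oracles can replace $\sO$ when the witness is required to be closed. The answer is given in terms of the highness notions of Calvert, Franklin, and Turetsky.
\end{abstract}

\maketitle

\section{Introduction}

There are two ways to find out whether a tire leaks. We can look for the hole, which takes some skill and, if the tire is sound, may take forever. Or we can hold the tire under water. The same bucket serves for every tire, and we can fill it without knowing whether there is anything to find.

A function has \emph{Luzin's property (N)} if it maps every null set to a null set. If a continuous function lacks (N), then some compact null set has a non-null image, but such a set can be hard to find. Holick\'y, Ponomarev, Zaj\'i\v{c}ek, and Zelen\'y \cite{HPZZ} showed that the functions with (N) form a coanalytic subset of $C[0,1]$ that is not Borel.

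Pauly, Westrick, and Yu \cite{PWY} recast (N) in terms of algorithmic randomness. Say that $f$ \emph{reflects} a randomness notion if $x$ is random whenever $f(x)$ is. They proved that, for computable $f$, property (N) is equivalent to reflection of $\Pi^1_1$-randomness, of $\Delta^1_1(\sO)$-randomness, and of Kurtz randomness relative to $\sO$. They also proved that (N) does not follow from reflection of Martin-L\"of randomness or of weak $2$-randomness. They left open whether reflection of $\Delta^1_1$-randomness is enough, and we know of no later progress on this question. We answer it and find how much randomness is needed in each direction.

\begin{thm}\label{main}
A computable function $f:[0,1]\to\R$ has (N) if and only if it reflects $\Delta^1_1$-randomness. Moreover:
\begin{enumerate}
\item If $\sR$ is a conull class of weakly $4$-random reals, then every computable function that reflects $\sR$ has (N).
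\item There is a computable function without (N) that reflects both $3$-randomness and weak $3$-randomness.
\item If $\sR$ is a class of Martin-L\"of random reals that is reflected by every computable function with (N), then every member of $\sR$ is $\Delta^1_1$-random.
\end{enumerate}
\end{thm}

Our results on closed witnesses draw on Calvert, Franklin, and Turetsky \cite{CFT25}. They consider procedures that solve a $\Sigma^1_1$ problem whenever it has a solution, and they sort these by what happens when it has none. A procedure that answers regardless is called \emph{loquacious}. Two of their observations are relevant here. First, if wrong answers can be recognized, then a loquacious procedure enumerates $\sO$ \cite[Proposition 3.4]{CFT25}. Second, when a search is monotone, an upper bound on a solution is as useful as the solution \cite[Lemma 3.6]{CFT25}.

In their terms, Theorem \ref{universal} gives a loquacious procedure for (N): one that always produces a null set, and produces a witness if there is one. The first observation tells us that an arithmetical procedure must give up on closed sets, since the measure of the image of a closed set can be checked. Once we do give them up, a single null set works for all computable functions. That set makes the search for a closed witness monotone, and the second observation then tells us exactly what a closed witness costs.

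\subsection{Background and definitions}

We refer to \cite{DH} for algorithmic randomness. We write $\lambda$ for Lebesgue measure on $\R$ and for the fair-coin measure on $2^\omega$ and $2^\omega\times2^\omega$. For $x\in2^\omega$, the real with binary expansion $x$ is $0.x$. Our functions have domain $[0,1]$. For functions on $\R$, one applies the positive results to each interval $[n,n+1]$ and extends the examples by constants.

\begin{dfn}
A real is \emph{$n$-random} if it is Martin-L\"of random relative to $\emptyset^{(n-1)}$. It is \emph{weakly $n$-random} if it lies in no null $\Pi^0_n$ class, \emph{$\Delta^1_1$-random} if it lies in no null $\Delta^1_1$ class, and \emph{$A$-Kurtz random} if it lies in no null $\Pi^0_1(A)$ class.
\end{dfn}

These notions may be defined on $\R$ directly or through binary expansions, and they are preserved by nonconstant computable affine maps. We will need the following standard facts.

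\begin{enumerate}
\item[(F1)] Every $\Pi^0_k(\emptyset^{(j)})$ class is $\Pi^0_{k+j}$. For $n\ge2$, every null $\Pi^0_n$ class is contained in a null $\Pi^0_2(\emptyset^{(n-2)})$ class. Every null $\Pi^0_2(A)$ class is covered by a Martin-L\"of test relative to $A'$. In particular, $n$-random reals are weakly $n$-random \cite{DH}.
\item[(F2)] If $y$ is Martin-L\"of random relative to $A$, and $z$ is Martin-L\"of random relative to $y\oplus A$, then $(y,z)$ is Martin-L\"of random relative to $A$. This is van Lambalgen's theorem \cite{DH}.
\item[(F3)] Every null $\Sigma^1_1$ class is contained in a null $\Delta^1_1$ class; see \cite{CNY}.
\item[(F4)] Let $\nu=h\,d\lambda+\nu_s$ be the Lebesgue decomposition of a finite Borel measure on $\R$. As $r\to0$, the quotient $\nu((y-r,y+r))/2r$ tends to $h(y)$ for $\lambda$-almost every $y$, and to $\infty$ for $\nu_s$-almost every $y$ \cite[Chapter 7]{Rudin}.
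\item[(F5)] The image of a $\Pi^0_1(A)$ subset of $2^\omega$ or $[0,1]$ under a computable map is $\Pi^0_1(A)$, uniformly. Continuous images of Borel sets are measurable.
\end{enumerate}

We also recall two highness notions from \cite{CFT23,CFT25}.

\begin{dfn}
An oracle $A$ is \emph{high for paths} if it computes a path through each ill-founded computable subtree of $\omega^{<\omega}$. It is \emph{loquaciously high for descending sequences} if, uniformly in an index for a computable linear order, it computes a total function that is a descending sequence in the order whenever the order has one.
\end{dfn}

\subsection{Plan of the paper}

In Section \ref{SecUniversal}, we show that one null set tests (N) for all computable functions. This answers the question of Pauly, Westrick, and Yu and gives part (1) of Theorem \ref{main}.

Sections \ref{SecThree} and \ref{SecHidden} contain the examples for parts (2) and (3), respectively.

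In Section \ref{SecClosed}, we return to closed witnesses. We characterize the oracles $A$ for which (N) is equivalent to reflection of $A$-Kurtz randomness, and the oracles that find closed witnesses loquaciously.

The short Section \ref{SecOther} states what these results mean for arbitrary continuous functions.

\section{A null set that always has an answer}\label{SecUniversal}

We begin by spreading Lebesgue measure over the fibers of a function. A null set must miss the atoms of almost every fiber, so any witness to the failure of (N) consists essentially of points that are not atoms. Our task will be to pick out enough of these points in an arithmetical way.

The decomposition itself is classical. That it can be computed with one jump is in keeping with the results of Ackerman, Freer, and Roy \cite{AFR17}. We give a direct proof of the form we need.

\begin{lem}\label{fibers}
Let $F:2^\omega\to[0,1]$ be computable, and let $\eps>0$ be rational. There are a $\Pi^0_1(\emptyset')$ set $E\subseteq[0,1]$ with $\lambda(E)\ge1-\eps$ and finite Borel measures $\mu_y$ on $2^\omega$, for $y\in E$, with the following properties.
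\begin{enumerate}
\item There are uniformly $\emptyset'$-computable functions $b_{\sigma,k}:[0,1]\to\R$ such that $|\mu_y([\sigma])-b_{\sigma,k}(y)|\le2^{-k}$ for all $y\in E$.
\item Each $\mu_y$ is concentrated on $F^{-1}(y)$.
\item For every Borel set $B\subseteq2^\omega$,
\[
\lambda\bigl(B\cap F^{-1}(E)\bigr)=\int_E\mu_y(B)\,dy.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\sigma\in2^{<\omega}$, let $\nu_\sigma$ be the image under $F$ of the restriction of $\lambda$ to $[\sigma]$. Let $\varphi(t)=\max(0,1-|t|)$, and define
\begin{align*}
a_m(\sigma,y)&=2^m\int_{[\sigma]}\varphi\bigl(2^m(F(x)-y)\bigr)\,dx\\
&=\int_0^1 2r\cdot\frac{\nu_\sigma\bigl((y-r2^{-m},\,y+r2^{-m})\bigr)}{2r2^{-m}}\,dr.
\end{align*}
The first expression shows that $a_m(\sigma,\cdot)$ is computable uniformly in $m$ and $\sigma$, and that $a_m(\sigma,y)=a_m(\sigma0,y)+a_m(\sigma1,y)$. The second is a weighted average of the quotients in (F4). So as $m\to\infty$, the value $a_m(\sigma,y)$ tends to the density of the absolutely continuous part of $\nu_\sigma$ for $\lambda$-almost every $y$. It tends to $\infty$ almost everywhere with respect to the singular part of $\nu_\sigma$.

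Consider the uniformly effectively open sets
\[
O(\sigma,k,M)=\{y\in[0,1]:(\exists m,m'\ge M)\ |a_m(\sigma,y)-a_{m'}(\sigma,y)|>2^{-k}\}.
\]
As $M$ grows, they decrease to a null set. The statement that an effectively open set has measure at most a given rational is $\Pi^0_1$. Hence $\emptyset'$ can find $M(\sigma,k)$ such that $O(\sigma,k,M(\sigma,k))$ has measure at most $\eps2^{-\langle\sigma,k\rangle-1}$. Let $E$ be the complement in $[0,1]$ of the union of these sets.

For $y\in E$, the limit $\lim_m a_m(\sigma,y)$ exists and is finite for each $\sigma$. It is nonnegative and additive in $\sigma$, so it defines a measure $\mu_y$. Property (1) holds with $b_{\sigma,k}=a_{M(\sigma,k)}(\sigma,\cdot)$.

If $F(x)\ne y$, then $x$ lies in a cylinder $[\sigma]$ whose image is at a positive distance from $y$. Then $a_m(\sigma,y)=0$ for all large $m$, which gives (2).

Since the limits are finite on $E$, the singular part of $\nu_\sigma$ gives $E$ measure zero. Thus $\nu_\sigma(E)=\int_E\mu_y([\sigma])\,dy$, which is (3) for $B=[\sigma]$. Both sides of (3) are finite measures in $B$, so (3) holds for all Borel sets.
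\end{proof}

Let $W$ be the set of reals in $[0,1]$ that are not weakly $4$-random. This set is null. Up to measure zero, its image contains the image of every other null set.

\begin{thm}\label{universal}
If $f:[0,1]\to\R$ is computable and $B\subseteq[0,1]$ is null, then $f(B)\setminus f(W)$ is null. In particular, $f$ has (N) if and only if $f(W)$ is null.
\end{thm}

\begin{proof}
After rescaling, we may assume that $f$ takes values in $[0,1]$. Let $F(x)=f(0.x)$, and regard $B$ and $W$ as subsets of $2^\omega$. We may enlarge $B$ to a Borel null set. Fix a rational $\eps>0$, and take $E$ and $(\mu_y)$ from Lemma \ref{fibers}. Since $\eps$ is arbitrary, it suffices to show that almost every $y\in E\cap F(B)$ lies in $F(W)$.

Let
\[
L=\{x\in F^{-1}(E):\mu_{F(x)}(\{x\})=0\}
\]
be the set of points that are not atoms of their own fiber. By Lemma \ref{fibers}(3), we have $\mu_y(B)=0$ for almost every $y\in E$. For such $y$, every point of $B\cap F^{-1}(y)$ is in $L$. It is therefore enough to show that almost every $y\in F(L)$ lies in $F(W)$.

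Define
\[
V_k=\{x:(\exists n,j)\ b_{x\res n,j}(F(x))<2^{-k}-2^{-j}\}.
\]
These sets are decreasing and uniformly $\Sigma^0_1(\emptyset')$. A point $x\in F^{-1}(E)$ lies in $V_k$ if and only if $\mu_{F(x)}(\{x\})<2^{-k}$. Hence $L=F^{-1}(E)\cap\bigcap_kV_k$.

We treat the fibers in which $L$ has measure zero separately from the others. In the first kind, we can afford to take all of $L$.

\begin{claim}\label{cl1}
If $y\in F(L)$ and $\mu_y(L)=0$, then $y\in F(W)$.
\end{claim}

\begin{proof}
Let $L_0=\{x\in L:\mu_{F(x)}(L)=0\}$. It suffices to show that $L_0$ is a null $\Pi^0_4$ class.

For $y\in E$, we have $\mu_y(L)=\lim_k\mu_y(V_k)$ by Lemma \ref{fibers}(2). Also, $\mu_y(V_k)>q$ holds if and only if some finite union of cylinders enumerated into $V_k$ has $\mu_y$-measure greater than $q$. By Lemma \ref{fibers}(1), this agrees on $E$ with a $\Sigma^0_1(\emptyset')$ condition on $y$, uniformly in $k$ and the rational $q$. Thus
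\[
L_0=\{x\in L:(\forall j)(\exists k)\ \mu_{F(x)}(V_k)\le2^{-j}\}
\]
is $\Pi^0_3(\emptyset')$, and so it is $\Pi^0_4$.

For each $y\in E$, either $\mu_y(L)=0$ or $L_0$ misses $F^{-1}(y)$. In both cases $\mu_y(L_0)=0$. By Lemma \ref{fibers}(3), $L_0$ is null.
\end{proof}

In the second kind of fiber, $L$ is large enough that we can choose a single point of it.

\begin{claim}\label{cl2}
Almost every $y\in E$ with $\mu_y(L)>0$ lies in $F(W)$.
\end{claim}

\begin{proof}
Fix $j$. Using $\emptyset''$, choose clopen sets $C_k\subseteq V_k$ with $\lambda(V_k\setminus C_k)\le2^{-j-k-1}$. Then $K_j=F^{-1}(E)\cap\bigcap_kC_k$ is a $\Pi^0_1(\emptyset'')$ subclass of $L$, and $\lambda(L\setminus K_j)\le2^{-j}$.

Let $Z_j$ consist of the leftmost point of each nonempty set $K_j\cap F^{-1}(y)$. These sets are closed, so $F(Z_j)=F(K_j)$. We have
\[
x\in Z_j\iff x\in K_j\ \wedge\ (\forall n)\bigl[x(n)=1\rightarrow F(x)\notin F\bigl(K_j\cap[(x\res n)0]\bigr)\bigr].
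\]
By (F5), $Z_j$ is $\Pi^0_2(\emptyset'')$, and so it is $\Pi^0_4$. It meets each fiber in at most one point, and that point is not an atom. By Lemma \ref{fibers}(2) and (3), $Z_j$ is null. Hence $Z_j\subseteq W$ and $F(K_j)\subseteq F(W)$.

Finally, $L\setminus\bigcup_jK_j$ is null, so it is $\mu_y$-null for almost every $y\in E$. If such a $y$ has $\mu_y(L)>0$, then $\mu_y(K_j)>0$ for some $j$, and so $y\in F(K_j)$.
\end{proof}

The two claims together prove the theorem.
\end{proof}

We can now prove the equivalence in Theorem \ref{main}, along with part (1).

\begin{cor}\label{answer}
Let $f:[0,1]\to\R$ be computable. If $f$ reflects some conull class of weakly $4$-random reals, then $f$ has (N). Moreover, $f$ has (N) if and only if it reflects $\Delta^1_1$-randomness.
\end{cor}

\begin{proof}
If $f$ reflects such a class $\sR$, then $f(W)$ is disjoint from $\sR$. So $f(W)$ is null, and $f$ has (N) by Theorem \ref{universal}. This applies when $\sR$ is the class of $\Delta^1_1$-random reals.

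The remaining direction is the easy one and is not new. Suppose that $f$ has (N) and that $x$ lies in a null $\Delta^1_1$ class $B$. Then $f(B)$ is a null $\Sigma^1_1$ class, so $f(x)$ is not $\Delta^1_1$-random by (F3).
\end{proof}

\section{Functions that keep up appearances}\label{SecThree}

The proof of Theorem \ref{universal} spends one jump on finding the measures $\mu_y$ before it even begins to look for their atoms. We now show that no jump was wasted. It is convenient to build our examples on $2^\omega\times2^\omega$, where the function is just the first projection, and to move them to the interval afterward.

\begin{lem}\label{transfer}
Let $\mu$ be a computable atomless probability measure on $2^\omega\times2^\omega$, and let $X\subseteq2^\omega\times2^\omega$ be a $\Pi^0_1$ class. There are a computable embedding $\iota:2^\omega\times2^\omega\to[0,1]$, depending only on $\mu$, and a function $f:[0,1]\to[0,1]$, computable uniformly in an index for $X$, such that:
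\begin{enumerate}
\item $\lambda(\iota(B))=\mu(B)/2$ for every Borel set $B$;
\item $f(\iota(y,c))=0.y$ if $(y,c)\in X$, and $f(\iota(y,c))$ is rational otherwise; and
\item the complement of the range of $\iota$ is a countable union of open intervals, on each of which $f$ is affine with computable coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $(y,c)$ with $u=y\oplus c\in2^\omega$, and let
\[
\iota(u)=\tfrac12\,\mu(\{v:v<_{\mathrm{lex}}u\})+\sum_nu(n)3^{-n-1}.
\]
This map is strictly increasing, with $\iota(0^\omega)=0$ and $\iota(1^\omega)=1$. It is computable because $\mu$ is computable and atomless. The convex hull of $\iota([\tau])$ has length $(\mu([\tau])+3^{-|\tau|})/2$, and distinct strings of the same length have disjoint hulls. Summing over the extensions of $\tau$ of length $n$ and letting $n\to\infty$, we get $\lambda(\iota([\tau]))=\mu([\tau])/2$. This gives (1).

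Let $X$ be the set of paths through the computable tree $P$. Define
\[
F(u)=\sum\{y(n)2^{-n-1}:u\res(2n+1)\in P\}.
\]
Put $f(\iota(u))=F(u)$, and extend $f$ affinely over each of the complementary intervals $(\iota(\tau01^\omega),\iota(\tau10^\omega))$. Properties (2) and (3) are immediate.

The function $F$ varies by at most $2^{-n}$ on each cylinder of length $2n$. So $f$ is within $2^{-n}$ of the piecewise linear function that agrees with it at the points $\iota(\tau0^\omega)$ and $\iota(\tau1^\omega)$ for $|\tau|=2n$. Hence $f$ is computable.
\end{proof}

We want uncountable fibers in which every point is quite random. Pauly, Westrick, and Yu \cite{PWY} gave the first examples of functions that lack (N) but reflect a randomness notion, at the levels of Martin-L\"of and weak $2$-randomness. Our plan is to copy a real $z$ into the second coordinate one bit at a time, for as long as $z$ looks random relative to $y$. If we stop copying, we have made an atom, which is harmless. This is in the spirit of the tally functionals of \cite{Porter}.

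We gain a further jump by guessing at $\emptyset'$ when we decide whether to copy. A bit written on a wrong guess cannot be erased. Instead we arrange that it agrees with some distant bit of $y$, so that it carries no information once $y$ is known. Ackerman, Freer, and Roy \cite{AFR19} similarly hide $\emptyset'$ in the conditional probabilities of a computable measure.

\begin{thm}\label{three}
There is a computable $f:[0,1]\to[0,1]$ that maps a null set onto $[0,1]$ but reflects $3$-randomness and weak $3$-randomness.
\end{thm}

\begin{proof}
Fix an injective computable enumeration $(e_t)$ of $\emptyset'$. Let
\[
D=\{n:(\forall t>n)\ e_t>e_n\},\qquad D_n=\{j<n:(\forall t\in(j,n])\ e_t>e_j\}.
\]
Thus $D$ is the set of true stages of the enumeration. It is infinite, $D\equiv_T\emptyset'$, and $D_n=D\cap[0,n)$ whenever $n\in D$. We read $D_n$ as a binary string of length $n$.

For $n\notin D$, let $p(n)=\langle n,t\rangle$, where $t>n$ is least with $e_t<e_n$. The function $p$ is injective, and the relation ``$n\notin D$ and $p(n)<m$'' is decidable.

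For $y\in2^\omega$, let $S_y\subseteq2^{<\omega}$ be a tree, computable uniformly from $(y\oplus D)'$, whose set of paths is nonempty and contains only reals that are Martin-L\"of random relative to $(y\oplus D)'$. A universal oracle test provides such trees. By the uniform Limit Lemma, there is a computable $\{0,1\}$-valued function $r$ such that, for all $y$ and all strings $w$,
\[
\lim_n r(y\res n,D\res n,w)=1\text{ if }w\in S_y,\qquad \lim_n r(y\res n,D\res n,w)=0\text{ if }w\notin S_y.
\]

Given a pair $(y,c)$, we define the \emph{active} numbers by recursion. Let $w_n$ be the string that lists $c(j)$ for the active $j\in D_n$, in increasing order of $j$. Declare $n$ active if $r(y\res n,D_n,w)=1$ for every $w\preceq w_n$. Whether $n$ is active can be computed from $y\res n$ and $c\res n$.

Call $n$ \emph{free} if it is active and belongs to $D$. Let $w(y,c)$ be the finite or infinite sequence of values of $c$ at the free numbers. For $n\in D$, the string $w_n$ lists the values of $c$ at the free numbers below $n$.

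Now define $G(y,z)=(y,c)$, where $c$ is given recursively by
\[
c(n)=\begin{cases}
0&\text{if $n$ is not active,}\\
y(p(n))&\text{if $n$ is active and $n\notin D$,}\\
z(|w_n|)&\text{if $n$ is free.}
\end{cases}
\]
The map $G$ is total and $\emptyset'$-computable. Its range $X$ consists of the pairs that satisfy the first two clauses for every $n$, so $X$ is a $\Pi^0_1$ class. For $(y,c)\in X$,
\begin{equation}\label{preimage}
G(y,z)=(y,c)\iff w(y,c)\preceq z.
\end{equation}
Let $\mu$ be the image of $\lambda$ under $G$. Its first marginal is $\lambda$, so it is atomless.

\begin{claim}
The measure $\mu$ is computable.
\end{claim}

\begin{proof}
Let $\alpha$ and $\gamma$ be strings of length $m$. They determine which $n<m$ are active. Call an active $n<m$ \emph{settled} if $n\notin D$ and $p(n)<m$; this is decidable. If $\gamma(n)=1$ for an inactive $n<m$, or if $\gamma(n)\ne\alpha(p(n))$ for a settled $n$, then $\mu([\alpha]\times[\gamma])=0$.

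Otherwise, $G(y,z)\in[\alpha]\times[\gamma]$ if and only if the following all hold:
\begin{itemize}
\item $y$ extends $\alpha$;
\item $y(p(n))=\gamma(n)$ for each unsettled active $n<m$ that is not in $D$; and
\item $z$ begins with the values of $\gamma$ at the free numbers below $m$.
\end{itemize}
Each unsettled active $n<m$ thus fixes one further bit of $y$ or of $z$, and these bits are distinct. We need not know which case applies. If there are $k$ such numbers, then $\mu([\alpha]\times[\gamma])=2^{-m-k}$.
\end{proof}

\begin{claim}\label{copy}
If $(y,c)\in X$ and $w(y,c)$ is infinite, then $w(y,c)$ is a path through $S_y$. Conversely, if $z$ is a path through $S_y$, then $w(G(y,z))=z$.
\end{claim}

\begin{proof}
Suppose that $w(y,c)$ is infinite and has an initial segment $w\notin S_y$. For all large $n\in D$, we have $w\preceq w_n$ and $r(y\res n,D_n,w)=0$. So only finitely many numbers are free, which is a contradiction.

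Now let $z$ be a path through $S_y$, and suppose that $w(G(y,z))$ is a finite initial segment $w$ of $z$. For all large $n\in D$, we have $w_n=w$, and every initial segment of $w$ is in $S_y$. So all large $n\in D$ are free, which is again a contradiction.
\end{proof}

Apply Lemma \ref{transfer} to $\mu$ and $X$ to obtain $\iota$ and $f$. Let $z_y$ be the leftmost path through $S_y$, and consider the Borel set
\[
B=\{(y,c)\in X:w(y,c)=z_y\}.
\]
By \eqref{preimage} and Claim \ref{copy}, $G^{-1}(B)$ is the graph of the Borel function $y\mapsto z_y$. This graph is null, so $\iota(B)$ is null. But $B$ contains a point above every $y$, so $f(\iota(B))=[0,1]$.

It remains to check reflection. Suppose that $f(x)$ is $3$-random or weakly $3$-random. If $x$ is outside the range of $\iota$, then $f$ is a computable affine map near $x$. That map is not constant, since $f(x)$ is not computable, so $x$ is as random as $f(x)$.

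Otherwise $x=\iota(y,c)$ with $(y,c)\in X$, and $f(x)=0.y$. There is a $z$, Martin-L\"of random relative to $(y\oplus D)'$, with $G(y,z)=(y,c)$. Indeed, if $w(y,c)$ is infinite we may take $z=w(y,c)$ by Claim \ref{copy}, and if it is finite we may take any sufficiently random extension of it.

The map $\iota\circ G$ is $\emptyset'$-computable, and taking preimages under it at most doubles measure. So it pulls back Martin-L\"of tests relative to $\emptyset''$ to such tests (after a shift of index), and null $\Pi^0_2(\emptyset')$ classes to such classes. By (F1), it suffices to show that $(y,z)$ is $3$-random if $y$ is, and weakly $3$-random if $y$ is.

The first statement follows from (F2), because $y\oplus\emptyset''\le_T(y\oplus D)'$. For the second, let $(H_n)$ be a decreasing sequence of uniformly $\Sigma^0_1(\emptyset')$ sets with null intersection, and write $H_n^v$ for the section of $H_n$ above $v$. For each rational $q>0$, the class
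\[
\{v:(\forall n)\ \lambda(H_n^v)>q\}
\]
is $\Pi^0_2(\emptyset')$, and it is null by Fubini's theorem. A weakly $3$-random $y$ avoids all of these classes, so $\bigcap_nH_n^y$ is a null $\Pi^0_2(y\oplus D)$ class. By (F1), it does not contain $z$.
\end{proof}

This proves part (2) of Theorem \ref{main}. Note that the function we built sends every null $\Pi^0_3$ class to a null set, so $\Pi^0_4$ is the least level of the arithmetical hierarchy at which witnesses can always be found.

\section{Functions that misbehave where no one is looking}\label{SecHidden}

We turn to the other direction. A function with (N) may still send some nonrandom points to random ones, provided that it does so rarely. We will see that the values at which this happens can include any prescribed null $\Sigma^1_1$ set. Trees have been coded into real functions for related purposes in \cite{HPZZ,PWY}. Our coding will be used again in the next section.

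For $\sigma\in\omega^{<\omega}$ of length $k$, let $\hat\sigma=0^{\sigma(0)}1\cdots0^{\sigma(k-1)}1$ and $c_\sigma=\hat\sigma0^\omega$. For $p\in\omega^\omega$, let $c_p=0^{p(0)}10^{p(1)}1\cdots$. Each element of $2^\omega$ has exactly one of these forms. Fix a computable bijection $\#:\omega^{<\omega}\to\omega$. Let $\theta$ be the computable probability measure that gives mass $2^{-\#\sigma-1}$ to $c_\sigma$, and let $\mu=\lambda\times\theta$.

Let $T$ be a computable tree of pairs $(\alpha,\sigma)\in2^{<\omega}\times\omega^{<\omega}$ with $|\alpha|=|\sigma|$. Put
\[
X_T=\{(y,c):(y\res|\sigma|,\sigma)\in T\text{ whenever }\hat\sigma\prec c\}.
\]
This is a $\Pi^0_1$ class, and $(y,c_p)\in X_T$ if and only if $(y,p)$ is a path through $T$. Let $\iota$ and $f_T$ be given by Lemma \ref{transfer} for $\mu$ and $X_T$. Finally, let
\[
Z_\infty=\{\iota(y,c_p):y\in2^\omega,\ p\in\omega^\omega\}.
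\]

\begin{lem}\label{trees}
The set $Z_\infty$ contains no Martin-L\"of random real. If $B\subseteq[0,1]$ is null, then $f_T(B)$ is the union of a null set and the set
\[
\{0.y:(\exists p)\ [(y,p)\in[T]\text{ and }\iota(y,c_p)\in B]\}.
\]
\end{lem}

\begin{proof}
Given $k$, choose $\ell$ larger than $|\sigma|$ for all $\sigma$ with $\#\sigma<k$. The set of pairs $(y,c)$ such that $c$ has at least $\ell$ ones is effectively open, and its $\mu$-measure is at most $2^{-k}$. Write it as a disjoint union of cylinders. The image of each cylinder under $\iota$ can be effectively covered by finitely many rational open intervals, with as little excess measure as we like. This covers $Z_\infty$ by an effectively open set of measure at most $2^{-k}$, uniformly in $k$.

For the second statement, the displayed set is contained in $f_T(B)$, and we check the remaining points of $B$. The part of $B$ outside the range of $\iota$ has a null image by Lemma \ref{transfer}(3). The points $\iota(y,c)$ with $(y,c)\notin X_T$ have a countable image. For each $\sigma$, the set $\{y:\iota(y,c_\sigma)\in B\}$ is null, because $c_\sigma$ is an atom of $\theta$. So the points $\iota(y,c_\sigma)\in B$ with $(y,c_\sigma)\in X_T$ also have a null image.
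\end{proof}

This gives a characterization of $\Delta^1_1$-randomness in which no hyperarithmetic set is mentioned.

\begin{thm}\label{char}
A real $v$ is $\Delta^1_1$-random if and only if, for every computable $f:[0,1]\to\R$ with (N), every point of $f^{-1}(v)$ is Martin-L\"of random.
\end{thm}

\begin{proof}
The forward direction follows from Corollary \ref{answer}. For the other, we may translate by an integer and assume that $v=0.y$, where $y$ lies in a null $\Delta^1_1$ class $S\subseteq2^\omega$. Choose a computable tree $T$ such that $S$ is the projection of $[T]$. By Lemma \ref{trees}, $f_T$ has (N). If $(y,p)\in[T]$, then $x=\iota(y,c_p)$ is not Martin-L\"of random, and $f_T(x)=v$.
\end{proof}

Part (3) of Theorem \ref{main} follows at once. We record what the three parts say about the familiar notions.

\begin{cor}
For computable functions, (N) does not imply reflection of $n$-randomness for any $n\ge1$, or of weak $n$-randomness for any $n\ge2$. For $n\ge4$, each of these reflection properties is strictly stronger than (N). For $n=3$, each is incomparable with (N).
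\end{cor}

\begin{proof}
Each of these classes has an arithmetical member, and no arithmetical real is $\Delta^1_1$-random. Now apply the three parts of Theorem \ref{main}.
\end{proof}

\section{Degrees that can say it with a closed set}\label{SecClosed}

By (F5), a computable $f$ reflects $A$-Kurtz randomness if and only if it maps every null $\Pi^0_1(A)$ class to a null set. So (N) implies reflection of $A$-Kurtz randomness for every $A$, and the converse asks $A$ to supply a closed witness. It is shown in \cite{PWY} that $\sO$ can do this and that hyperarithmetic oracles cannot. We now find exactly which oracles can.

\begin{dfn}
Let $(T_e)$ be a standard listing of computable subtrees of $\omega^{<\omega}$. An oracle $A$ is \emph{high for bounds} if, for each ill-founded $T_e$, it computes a function that majorizes a path through $T_e$. It is \emph{loquaciously high for bounds} if there are uniformly $A$-computable total functions $g_e$ such that $g_e$ majorizes a path through $T_e$ whenever there is one.
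\end{dfn}

An oracle that is high for bounds computes $\emptyset'''$. Indeed, some computable tree has a unique path and that path computes $\emptyset'''$ \cite{JM}, and the unique path through a computable tree is computable from any function that majorizes it.

The loquacious version is a notion we have already met. Let $(U_n)$ be an effective listing of the $\Sigma^1_1$ subsets of $\omega$. By \cite[Proposition 3.7]{CFT25}, $A$ is loquaciously high for descending sequences if and only if it computes a total $h$ with $h(n)\ge\min U_n$ whenever $U_n\neq\emptyset$.

\begin{lem}\label{same}
An oracle is loquaciously high for bounds if and only if it is loquaciously high for descending sequences.
\end{lem}

\begin{proof}
Given $h$ as above, define $g_e(n)$ recursively to be the value of $h$ at an index for
\[
\{m:(\exists p\in[T_e])\ [p(n)\le m\text{ and }(\forall i<n)\ p(i)\le g_e(i)]\}.
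\]
Then $g_e$ is total. If $T_e$ is ill founded, then by induction each of these sets is nonempty. Each is closed upward, so it contains $g_e(n)$. By K\"onig's Lemma, $g_e$ majorizes a path.

Conversely, from $n$ we can compute an $e$ such that $U_n=\{p(0):p\in[T_e]\}$. Let $h(n)=g_e(0)$.
\end{proof}

Ordinarily a bound on a solution to a $\Sigma^1_1$ problem leaves a compactness argument still to be carried out. Here Theorem \ref{universal} lets us skip that step. Let $(I_n)$ be the universal Martin-L\"of test on $[0,1]$ relative to $\emptyset'''$, so that $W\subseteq\bigcap_nI_n$ by (F1). Write $I_n=\bigcup_jC_{n,j}$, where the $C_{n,j}$ are finite unions of closed rational intervals, increasing in $j$ and uniformly computable from $\emptyset'''$. For $g\in\omega^\omega$, let
\[
K_g=\bigcap_nC_{n,g(n)}.
\]
Whatever $g$ may be, $K_g$ is a null $\Pi^0_1(g\oplus\emptyset''')$ class, and it grows with $g$.

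\begin{lem}\label{up}
From an index for a computable $f:[0,1]\to\R$ and a rational $\eps>0$, we can compute an index for a tree $T$ with the following properties.
\begin{enumerate}
\item If $f$ maps some null set to a set of outer measure greater than $\eps$, then $T$ is ill founded.
\item If $g$ majorizes a path through $T$, and $g^*(n)=g(2n)$, then $\lambda(f(K_{g^*}))\ge\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $\mathcal G=\{g:\lambda(f(K_g))\ge\eps\}$ is arithmetical, uniformly in $f$ and $\eps$. So we can find a computable tree $T$ such that $\mathcal G=\{p^*:p\in[T]\}$. Since $\mathcal G$ is closed upward, (2) holds.

For (1), let $I=\bigcap_nI_n$. By Theorem \ref{universal}, $\lambda(f(I))>\eps$. We use the standard capacitability argument. Since measure is continuous along increasing unions, we can choose $g(0),g(1),\dots$ in turn so that, for each $n$,
\[
\lambda\bigl(f(I\cap C_{0,g(0)}\cap\dots\cap C_{n,g(n)})\bigr)>\eps.
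\]
By compactness, $f(K_g)$ is the intersection of the decreasing sets $f(C_{0,g(0)}\cap\dots\cap C_{n,g(n)})$. Hence $g\in\mathcal G$.
\end{proof}

In the other direction, we regard a tree $T\subseteq\omega^{<\omega}$ as a tree of pairs that ignores its first coordinate, and we use the function $f_T$ from Section \ref{SecHidden}. If $T$ is ill founded, then $f_T(Z_\infty)=[0,1]$, so $f_T$ lacks (N).

\begin{lem}\label{down}
Let $T\subseteq\omega^{<\omega}$ be a computable tree, $K\subseteq[0,1]$ a null $\Pi^0_1(A)$ class, and $\eps>0$ a rational. Uniformly in these data, $A$ computes a total function $g$ such that if $\lambda(f_T(K))\ge\eps$, then $g$ majorizes a path through $T$.
\end{lem}

\begin{proof}
For $\sigma\in\omega^{<\omega}$ and $b\in\omega$, let
\[
Y_{\sigma,b}=\{y:(\exists c\succ\hat\sigma0^b)\ \iota(y,c)\in K\}.
\]
These classes are uniformly $\Pi^0_1(A)$. By compactness, they decrease as $b\to\infty$ to $\{y:\iota(y,c_\sigma)\in K\}$. That set is null, because $K$ is null and $c_\sigma$ is an atom of $\theta$. So $A$ can search for $b(\sigma)$ with
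\[
\lambda(Y_{\sigma,b(\sigma)})<\eps2^{-\#\sigma-1},
\]
and the search always ends. Define $g$ recursively by
\[
g(n)=\max\{b(\sigma):|\sigma|=n\text{ and }(\forall i<n)\ \sigma(i)\le g(i)\}.
\]

Suppose that $\lambda(f_T(K))\ge\eps$. The union of the sets $Y_{\sigma,b(\sigma)}$ has measure less than $\eps$. By Lemma \ref{trees}, there are a $y$ outside this union and a path $p$ through $T$ with $\iota(y,c_p)\in K$. If $p(n)\ge b(p\res n)$ for some $n$, then $y\in Y_{p\res n,\,b(p\res n)}$, which is false. So $p(n)<b(p\res n)$ for all $n$, and by induction $g$ majorizes $p$.
\end{proof}

The two lemmas give both the nonuniform and the loquacious characterizations.

\begin{thm}\label{kurtz}
The following are equivalent for an oracle $A$.
\begin{enumerate}
\item Every computable function that reflects $A$-Kurtz randomness has (N).
\item $A$ is high for bounds.
\end{enumerate}
\end{thm}

\begin{proof}
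Assume (1), and let $T$ be an ill-founded computable tree. Since $f_T$ lacks (N), some null $\Pi^0_1(A)$ class $K$ has $\lambda(f_T(K))\ge\eps$ for a rational $\eps>0$. By Lemma \ref{down}, $A$ computes a function that majorizes a path through $T$.

Assume (2), and let $f$ be a computable function without (N). For small enough $\eps$, the tree in Lemma \ref{up} is ill founded. So $A$ computes a $g$ with $\lambda(f(K_{g^*}))\ge\eps$. Since $A$ also computes $\emptyset'''$, the set $K_{g^*}$ is a null $\Pi^0_1(A)$ class. Thus $f$ does not reflect $A$-Kurtz randomness.
\end{proof}

\begin{thm}\label{loq}
The following are equivalent for an oracle $A$.
\begin{enumerate}
\item There is a total $A$-computable function that assigns to each $e$ and each rational $\eps>0$ an index for a null $\Pi^0_1(A)$ class $K$, in such a way that $\lambda(f(K))\ge\eps$ whenever $e$ is an index for a computable $f$ that maps some null set to a set of outer measure greater than $\eps$.
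\item $A$ is loquaciously high for descending sequences.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{same}, we may replace descending sequences by bounds in (2).

Assume (1). Given a tree $T$, obtain $K$ from an index for $f_T$ and $\eps=1/2$, and then obtain $g$ from Lemma \ref{down}. Since $K$ is null, $g$ is total. If $T$ is ill founded, then $\lambda(f_T(K))\ge1/2$, so $g$ majorizes a path through $T$.

Assume (2). Given $e$ and $\eps$, form the tree in Lemma \ref{up}. (If $e$ is not an index for a function on $[0,1]$, the same arithmetical formula still defines some tree.) Let $g$ be the total function that $A$ computes for this tree, and output an index for $K_{g^*}$. This class is null in any case, and it has the required image if the tree is ill founded.
\end{proof}

We can now read off how far below $\sO$ these oracles can lie.

\begin{cor}
\begin{enumerate}
\item If (N) is equivalent to reflection of $A$-Kurtz randomness for computable functions, then $\sO\le_TA'''$. There is such an $A$ with $A'''\equiv_T\sO$.
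\item If $A$ satisfies the conditions of Theorem \ref{loq}, then $\sO$ is c.e.\ in $A$. There is such an $A$ with $A'\equiv_T\sO$, and there is such an $A$ that is not high for paths.
\end{enumerate}
\end{cor}

\begin{proof}
Let $A$ be high for bounds. Then $T_e$ is ill founded if and only if there is a total $A$-computable $g$ such that $T_e$ has nodes of every length majorized by $g$. This condition is $\Sigma^0_3(A)$, so $\sO\le_TA'''$. By \cite[Proposition 2.13]{CFT23}, there is an $A$ that is high for paths, and hence for bounds, with $A'''\le_T\sO$. This proves (1).

For (2), we use three results of \cite{CFT25}. By Proposition 3.10 there, an oracle that is loquaciously high for descending sequences enumerates $\sO$. By Proposition 3.11, such an oracle need not be high for paths. By Theorem 3.9 together with Proposition 3.2, there is an $A$ with $A'\equiv_T\sO$ that uniformly computes total functions which are paths through the trees $T_e$ whenever these are ill founded. This $A$ is loquaciously high for bounds.
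\end{proof}

\section{Answers for functions that are not computable}\label{SecOther}

Theorem \ref{universal} relativizes, and the result can be stated with no mention of computability.

\begin{prop}
There is a Borel map that assigns to each $f\in C[0,1]$ a code for a null $G_\delta$ set $H_f$ such that $f(B)\setminus f(H_f)$ is null for every null set $B$. There is no Borel map that assigns to each $f\in C[0,1]$ a compact null set whose image under $f$ is non-null whenever $f$ lacks (N).
\end{prop}

\begin{proof}
Choose, in a Borel way, a real $A_f$ that computes $f$. For instance, let $A_f$ list, for each $n$, the first rational polynomial within $2^{-n}$ of $f$. Let $H_f$ be the intersection of the universal Martin-L\"of test relative to $A_f'''$. The first statement follows from Theorem \ref{universal} and (F1), relativized to $A_f$.

The map $(f,K)\mapsto\lambda(f(K))$ is upper semicontinuous on pairs with $K$ compact. So a map as in the second statement would make the set of functions with (N) Borel, contrary to \cite{HPZZ}.
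\end{proof}

Theorem \ref{kurtz} settles the role of the oracle for Kurtz randomness. We do not have a corresponding description for Martin-L\"of randomness.

\begin{Q}
For which oracles $A$ does every computable function that reflects Martin-L\"of randomness relative to $A$ have (N)?
\end{Q}

By Theorem \ref{main}, every $A\ge_T\emptyset'''$ has this property, and $\emptyset''$ does not.

\end{document}
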